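\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The order of magnitude of the size-Ramsey number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size-Ramsey number $\hat R(G_1,\ldots,G_t)$ is the least number of edges in a graph which, however its edges are colored with $1,\ldots,t$, contains a copy of $G_i$ in color $i$ for some $i$. It is written $\hat R_t(G)$ when every $G_i$ equals $G$.

For long odd cycles, the best known bounds on $\hat R_t(C_n)/n$ are exponential in $t$, with different bases. We prove that $\hat R_t(C_n)=\Theta(t\,4^t n)$ for all odd $n\ge Ct^2\log t$, improving both the upper and the lower bound. More generally, for $t_o$ odd and $t_e$ even long cycles of lengths comparable to $n$, we show that the size-Ramsey number is
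\[
\Theta\big(4^{t_o}\,r\,(t_o+r\log r)\,n\big),\qquad\text{where } r=t_e+1 .
\]
The implied constants do not depend on the number of colors.

\medskip
\noindent{\small Keywords: Size-Ramsey number, Odd cycles, Random graphs, Expanders.}\\
{\small AMS subject classification: 05C55, 05D10, 05C38}
\end{abstract}

\section{Introduction}

Let $G_1,\ldots,G_t$ and $H$ be graphs. We write $H\longrightarrow(G_1,\ldots,G_t)$ if, for every coloring of $E(H)$ with the colors $1,\ldots,t$, some color $i$ contains a copy of $G_i$. The least number of vertices of such a graph $H$ is the \emph{Ramsey number} $R(G_1,\ldots,G_t)$. The least number of edges is the \emph{size-Ramsey number} $\hat R(G_1,\ldots,G_t)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. In the diagonal case we write $R_t(G)$ and $\hat R_t(G)$.

For the path $P_n$ on $n$ vertices, Beck~\cite{Beck} proved that the size-Ramsey number is linear in $n$. The dependence on the number of colors is now known as well: $\hat R_t(P_n)=\Theta(t^2\log t)\,n$ for long paths. The upper bound is due to Krivelevich~\cite{Kri} and the lower bound to Beke, Li and Sahasrabudhe~\cite{BLS}.

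For cycles, linearity in $n$ was proved by Haxell, Kohayakawa and \L{}uczak~\cite{HKL} using the regularity lemma. The first explicit bound is that of Javadi, Khoeini, Omidi and Pokrovskiy~\cite{JKOP}. For $t_e$ even and $t_o$ odd sufficiently large lengths $n_i$, all between $2\lceil\log(nf)\rceil+2$ and $n$, they obtained
\begin{equation}\label{eq:JKOP}
\hat R(C_{n_1},\ldots,C_{n_t})\le(\ln f+1)f^2n,\qquad f=82\times35^{2^{t_o}-2}\times81^{t_e}.
\end{equation}
Later work has focused on the diagonal case. For even $n$, a series of improvements ended with the theorem of Wang and Wang~\cite{WW} that $\hat R_t(C_n)=\Theta(t^2\log t)\,n$ when $n\ge200\ln t$. For large odd $n$, Javadi and Miralaei~\cite{JM} proved that $\hat R_t(C_n)$ lies between $\Omega(2^t)n$ and $2^{O(t^2)}n$. Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} reduced the upper bound to $2^{O(t)}n$, and results on long subdivisions give $2^{34t}t^{O(1)}n$; see Javadi, Kohayakawa and Miralaei~\cite{JKM1,JKM2}. These results leave the base of the exponential undetermined.

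In this paper we close the gap up to an absolute constant factor, for odd cycles and for every mixture of the two parities.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $t\ge2$, and let $n_1,\ldots,n_t$ be positive integers, $t_e$ of them even and $t_o$ of them odd. Put
\[
n=\max(n_1,\ldots,n_t),\qquad r=t_e+1,\qquad \Phi=4^{t_o}\,r\,(t_o+r\log r),
\]
and assume that $n_i\ge\log n+Ct^2\log t$ for all $i$. Then
\[
c\,\Phi\, m\le\hat R(C_{n_1},\ldots,C_{n_t})\le C\,\Phi\, n,
\]
where $m$ is the smallest even $n_i$ if $t_e\ge1$, and $m=n$ if $t_e=0$.
\end{theorem}

For fixed $t$ and large $n$, the assumption on the lengths is weaker than the one in \eqref{eq:JKOP}. The lower bound shows that $\Phi$ is, up to an absolute constant, the best possible coefficient of $n$ in \eqref{eq:JKOP}. The main special case is the following.

\begin{corollary}\label{cor:odd}
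There is an absolute constant $C'$ such that, for all $t\ge2$ and all odd $n\ge C't^2\log t$,
\[
\hat R_t(C_n)=\Theta(t\,4^t\,n).
\]
\end{corollary}

Some condition on $n$ is necessary here, since Steiner~\cite{St} showed that $R_t(C_n)$ is superexponential in $t$ for fixed odd $n$. Our lower bound needs only $n\ge200t$, and we do not know whether the upper bound extends to $n$ linear in $t$. We have not optimized the absolute constants, and for a small number of colors the earlier explicit bounds are numerically better.

The upper bound rests on a structure theorem for locally sparse graphs without a given odd cycle (Theorem~\ref{structure}). We apply it to the color classes of a random graph in Theorem~\ref{upper}. The lower bound (Theorem~\ref{lower}) comes from partitioning an arbitrary graph with few edges into sets that induce small components. Apart from textbook facts, the only result we quote is the lower bound of~\cite{BLS}. It is not needed for Corollary~\ref{cor:odd}.

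We write $\log$ for the binary and $\ln$ for the natural logarithm. A graph $H$ has $|H|\ge1$ vertices, $e(H)$ edges and minimum degree $\delta(H)$. For $X\subseteq V(H)$, we let $e(X)$ be the number of edges inside $X$, and $N(X)=N_H(X)$ the set of vertices \emph{outside} $X$ with a neighbor in $X$. The length of a path is its number of edges. We often use the fact that if $e(H)\ge d|H|$ with $d>0$, then $H$ has a subgraph of minimum degree greater than $d$.

\section{Cycles in locally sparse graphs}

A graph is \emph{$(s,D)$-sparse} if every set $X$ of at most $s$ vertices satisfies $e(X)\le D|X|$. This property passes to subgraphs. The aim of this section is to describe the sparse graphs that have no cycle of a given length. Throughout, $n$ is a positive integer, $D\ge1$, and
\[
\beta=2^{18},\qquad K=2^{186}.
\]
We start with a standard lemma; see for instance~\cite{Kri}.

\begin{lemma}\label{basic}
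Let $b$ be a positive integer and let $H$ be $(bn,D)$-sparse.
\begin{enumerate}
\item[(i)] If $\delta(H)>2bD$, then $|X\cup N(X)|>b|X|$ whenever $1\le|X|\le n$.
\item[(ii)] If $b\ge2$ and $e(H)\ge4D|H|$, then $H$ has a path on more than $n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails for $X$, then $U=X\cup N(X)$ has at most $b|X|\le bn$ vertices. It spans at least $\delta(H)|X|/2>D|U|$ edges, a contradiction.

For (ii), pass to a subgraph of minimum degree greater than $4D$. By (i) with $b=2$, in this subgraph $|N(X)|>|X|$ whenever $1\le|X|\le n$. In particular it has more than $n$ vertices. Run a depth-first search until the set $X$ of fully explored vertices has size $n$. At that moment the stack is a path containing $N(X)$.
\end{proof}

The next lemma finds a dense subgraph between two levels of a breadth-first search. The method goes back to Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{Ve}, and the statement is essentially \cite[Lemma~2.2]{WW} with a different growth factor. We regard a bipartite graph as having two fixed \emph{sides}, which its subgraphs inherit.

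\begin{lemma}\label{levels}
Let $d\ge1$, and let $H$ be a bipartite graph with $|H|\le N$ and $\delta(H)\ge4\beta d$. Then $H$ contains a subgraph $F$ with $\delta(F)\ge d$ and a rooted tree $T$ such that $V(T)\cap V(F)$ is a side of $F$. All vertices of this side have the same depth in $T$, and this depth is at most $\log_\beta N$.
\end{lemma}

\begin{proof}
Let $L_0,L_1,\ldots$ be the levels of a breadth-first search tree, and put $B_j=L_0\cup\cdots\cup L_j$. Let $j\ge0$ be least such that $|B_{j+1}|\le\beta|B_j|$. Then $\beta^j\le|B_j|\le N$, and
\[
\sum_{i=0}^{j}e(L_i\cup L_{i+1})=e(B_{j+1})\ge2\beta d|B_j|\ge2d|B_{j+1}|\ge d\sum_{i=0}^j|L_i\cup L_{i+1}|.
\]
So for some $i\le j$, the graph $H[L_i\cup L_{i+1}]$ has a subgraph $F$ with $\delta(F)\ge d$. Take $T$ to be the restriction of the search tree to $B_i$.
\end{proof}

By nesting several such trees, we obtain a subgraph in which \emph{every} pair of vertices is joined by paths of many lengths.

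\begin{lemma}\label{flexible}
Let $H$ be $(2n,D)$-sparse with $|H|\le N$ and $\delta(H)\ge KD$, and put $h=\log_\beta N$. Then $H$ has a connected bipartite subgraph $J$, with $|J|\ge2$, such that the following holds. If $a,b\in V(J)$ are distinct, $10h\le\ell\le n$, and $\ell\equiv\operatorname{dist}_J(a,b)\pmod2$, then $J$ contains an $a$--$b$ path of length $\ell$.
\end{lemma}

\begin{proof}
Note that $h\ge1$, since $N>K$. A maximum cut of $H$ gives a bipartite subgraph $F_0$ with $\delta(F_0)\ge KD/2$. Apply Lemma~\ref{levels} nine times, to obtain graphs $F_0\supseteq F_1\supseteq\cdots\supseteq F_9$ and trees $T_i\subseteq F_{i-1}$ such that $T_i$ meets $F_i$ in a side of $F_i$. The graph $F=F_9$ satisfies
\[
\delta(F)\ge\frac{KD}{2(4\beta)^9}=32D.
\]
Five of the nine trees contain the same side $A$ of $F$. Replace each of these by its minimal subtree containing $A$. The leaves of the new tree $T_i$ are exactly the vertices of $A$, they all have the same depth, and every path in $T_i$ has length at most $2h$. Its set $W_i$ of non-leaves lies in $V(F_{i-1})\setminus V(F_i)$. Hence the sets $W_i$ are disjoint from each other and from $V(F)$. Rename the five trees $T_1,\ldots,T_5$, and let
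\[
J=F\cup T_1\cup\cdots\cup T_5 .
\]
This is a connected subgraph of $F_0$, so it is bipartite.

Fix distinct $a,b\in V(J)$. We first choose disjoint paths $P_a,P_b$ from $a,b$ to vertices $a',b'\in A$. If $a$ and $b$ lie in the same $W_i$, extend the $a$--$b$ path of $T_i$ to a path between two leaves, and take its two end segments. Otherwise use the trivial path for a vertex of $A$, an edge of $F$ for a vertex of $V(F)\setminus A$, and a path in $T_i$ for a vertex of $W_i$. In the last two cases there are at least two choices for the end in $A$. So we can arrange that $a'\ne b'$, and then the paths are disjoint. In all cases $P_a$ and $P_b$ have length at most $2h$ each, and they meet $V(F)$ only within $\{a,b,a',b'\}$. They also meet at most two of the sets $W_i$, so we may assume that they avoid $W_1,W_2,W_3$.

Let $F'=F-\{a,b,a',b'\}$ and $A'=A\cap V(F')$. Then $\delta(F')\ge16D$, and in particular $|A'|\ge2$. Let $w$ be the deepest common ancestor of $A'$ in $T_1$. Separate the vertices of $A'$ below one child of $w$ from the rest, to obtain a partition $A'=A_1\cup A_2$ into nonempty sets. Every $A_1$--$A_2$ path in $T_1$ passes through $w$, so all these paths have the same length.

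By symmetry, assume that $A_1$ meets at least half of the edges of $F'$. Then $e(F'-A_2)\ge4D|F'|$. By Lemma~\ref{basic}(ii), the graph $F'-A_2$ contains a path $x_0x_1\ldots x_{n-1}$ with $x_0\in A_1$. Thus $x_j\in A_1$ for all even $j$. Fix $z\in A_2$. For even $j\le n-1$, consider
\[
a\xrightarrow{\;P_a\;}a'\xrightarrow{\;T_2\;}x_0x_1\ldots x_j\xrightarrow{\;T_1\;}z\xrightarrow{\;T_3\;}b'\xrightarrow{\;P_b\;}b .
\]
The three tree paths have their interiors in $W_2$, $W_1$ and $W_3$, respectively, so this is a path. Its length is $\ell_0+j$, where $\ell_0$ does not depend on $j$ and $1\le\ell_0\le10h$. As $J$ is bipartite, $\ell_0\equiv\ell\pmod 2$, and we may take $j=\ell-\ell_0$.
\end{proof}

This is already enough for even cycles. The next statement can also be proved by the argument of~\cite{WW}.

\begin{corollary}\label{even}
Let $H$ be $(2n,D)$-sparse with $|H|\le N$, and let $\ell$ be even with $\log N\le\ell\le n$. If $H$ contains no $C_\ell$, then $e(H)\le KD|H|$.
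\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{flexible} applies to a subgraph of $H$. Take an edge $ab$ of $J$. Since $\ell-1\ge18h-1\ge10h$, there is an $a$--$b$ path of length $\ell-1$. Together with $ab$ it forms a $C_\ell$.
\end{proof}

To get an odd cycle, we attach to $J$ a short path of the wrong parity. For a positive integer $g$, call a graph $H$ \emph{$g$-spreading} if $|S_g|>|H|/2$ holds for every sequence of vertex sets with
\begin{equation}\label{eq:chain}
\emptyset\ne S_1\subseteq S_2\subseteq\cdots\qquad\text{and}\qquad|N(S_i)\setminus S_{i+1}|\le1\ \text{ for all } i .
\end{equation}

\begin{lemma}\label{parity}
Let $H$ be $g$-spreading and not bipartite, and let $Y\subseteq V(H)$ with $|Y|\ge2$. Then some two distinct vertices of $Y$ are joined by both an odd and an even path of length at most $8g$.
\end{lemma}

\begin{proof}
The balls around a vertex satisfy \eqref{eq:chain}. So any two balls of radius $g-1$ meet, and $H$ has diameter at most $2g-2$. It follows that $H$ has an odd cycle $Z$ of length at most $4g$. Let $X=V(Z)$, and let $P$ be a shortest $X$--$Y$ path, possibly a single vertex. Then $|P|\le2g$, and $P$ contains exactly one vertex of $X$ and exactly one vertex of $Y$.

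For $R\subseteq V(H)$ write $H_R=H[V(P)\cup R]$. Call $R$ a \emph{witness} for a vertex $u$ if, for every vertex $w$, the graph $H_R-w$ contains a path from $X$ to $Y\cup\{u\}$. Here trivial paths are allowed. Since $P\subseteq H_R$, this only has to be checked for $w\in V(P)$. Let $S_i$ be the set of vertices that have a witness of size at most $i$.

\medskip
\noindent\textbf{Claim.} The sets $S_i$ satisfy \eqref{eq:chain}.

\begin{proof}[Proof of the claim]
The sets are nested. Any $u\in X\setminus V(P)$ has the witness $\{u\}$, so $S_1\ne\emptyset$. If $R$ is a witness for $u$, and $u'\notin V(P)$ is adjacent to $u$, then $R\cup\{u'\}$ is a witness for $u'$. Hence $N(S_i)\setminus V(P)\subseteq S_{i+1}$.

It remains to show that $N(S_i)$ contains at most one vertex of $P$. Suppose that it contains $v$ and $v'$, where $v$ precedes $v'$ as $P$ runs from $X$ to $Y$. Let $u\in S_i$ be adjacent to $v'$, and let $R$ be a witness for $u$ with $|R|\le i$. Consider any $w\in V(P)$. If $w$ comes after $v$, then $P-w$ contains a path from $X$ to $v$. Otherwise take a path in $H_R-w$ from $X$ to $Y\cup\{u\}$. If it ends at $u$, we can continue to $v'$ and then along $P$ to $Y$, still avoiding $w$. So $R$ is a witness for $v$, contrary to $v\notin S_i$.
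\end{proof}

By the claim, $|S_g|>|H|/2$. The same holds with the roles of $X$ and $Y$ exchanged. So some vertex $u$ has a witness $R$ in the original sense and a witness $R'$ in the exchanged sense, both of size at most $g$. Let $H'=H_{R\cup R'}$, so that $|H'|\le4g$. For every $w$, the graph $H'-w$ contains a path from $X$ to $Y\cup\{u\}$ and a path from $Y$ to $X\cup\{u\}$. It therefore contains a path from $X$ to $Y$. By Menger's theorem, $H'$ has two disjoint $X$--$Y$ paths, each meeting $X$ only in its first vertex. Joining them by either of the two arcs of $Z$ gives the required paths.
\end{proof}

\begin{lemma}\label{oddcycle}
Let $N\ge4n$ and $0<\varepsilon\le1/2$, and put $\lambda=\log(N/n)$ and $\gamma=\varepsilon/\lambda$. Let $H$ be a non-bipartite $(\beta n,D)$-sparse graph with $|H|\le N$ and $\delta(H)\ge KD$. Suppose that
\begin{equation}\label{eq:exp}
|N(X)|\ge\gamma|X|\log\frac{|H|}{|X|}\qquad\text{whenever}\quad n\le|X|\le|H|/2 .
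\end{equation}
Then $H$ contains $C_\ell$ for every odd $\ell$ with
\begin{equation}\label{eq:range}
\log N+22\,\varepsilon^{-1}\lambda\log\lambda\le\ell\le n .
\end{equation}
\end{lemma}

\begin{proof}
Fix such an $\ell$, and note that \eqref{eq:range} gives $\gamma n\ge2$. Put
\[
i_0=1+\lceil\log_\beta n\rceil,\qquad g=i_0+\lceil2\gamma^{-1}\log\lambda\rceil .
\]
We first show that $H$ is $g$-spreading. Suppose that a sequence satisfies \eqref{eq:chain} and has $|S_g|\le|H|/2$. By Lemma~\ref{basic}(i), $|S_{i+1}|\ge\beta|S_i|$ as long as $|S_i|\le n$. Hence $|S_{i_0}|\ge n$, and $y_i=\log(|H|/|S_i|)$ lies in $[1,\lambda]$ for $i_0\le i\le g$. For these $i$, \eqref{eq:exp} gives
\[
|S_{i+1}|\ge(1+\gamma y_i)|S_i|-1\ge(1+\gamma y_i/2)|S_i| .
\]
Since $\log(1+x)\ge x$ on $[0,1]$, we get $y_{i+1}\le(1-\gamma/2)y_i$. Therefore $y_g\le\lambda e^{-\log\lambda}<1$, a contradiction.

Now take $J$ and $h$ from Lemma~\ref{flexible}, and apply Lemma~\ref{parity} with $Y=V(J)$. Call a path between two vertices of $J$ \emph{wrong} if its length and the distance between its ends in $J$ have different parities. One of the two paths given by Lemma~\ref{parity} is wrong. Cut it at all its vertices in $J$. As $J$ is connected and bipartite, one of the pieces is wrong. This piece has distinct ends $a,b\in V(J)$, no other vertex in $J$, and length $\ell'\le8g$. Since $\gamma^{-1}\log\lambda\ge4$, we have
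\[
8g+10h\le18h+16\gamma^{-1}\log\lambda+24\le\log N+22\gamma^{-1}\log\lambda\le\ell .
\]
So $10h\le\ell-\ell'\le n$. Also $\ell-\ell'\equiv\operatorname{dist}_J(a,b)\pmod2$, because $\ell$ is odd. Hence $J$ has an $a$--$b$ path of length $\ell-\ell'$, and this completes a $C_\ell$.
\end{proof}

We now come to the structure theorem. Deleting a few vertices to make each color class bipartite is also the strategy of Gir\~ao and Hunter~\cite{GH} for short odd cycles in complete graphs. The logarithmic weight in \eqref{eq:exp} is modeled on Seymour's region-growing argument~\cite{Sey}.

\begin{theorem}\label{structure}
Let $H$ be a $(\beta n,D)$-sparse graph on $N\ge4n$ vertices, let $0<\varepsilon\le1/2$, and put $\lambda=\log(N/n)$. Suppose that $H$ contains no $C_\ell$ for some odd $\ell$ satisfying \eqref{eq:range}. Then there is a partition $V(H)=I^0\cup I^1\cup W\cup Z$ such that $|Z|\le\varepsilon N$ and
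\begin{equation}\label{eq:structure}
e(X)\le KD\,|X\cap W|\qquad\text{for all }\sigma\in\{0,1\}\text{ and all }X\subseteq I^\sigma\cup W .
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma=\varepsilon/\lambda$. Start with the graph $H$ and with $W=Z=\emptyset$, and apply the following operations for as long as one of them is possible.
\begin{enumerate}
\item[(1)] If a vertex has degree less than $KD$ in the current graph, delete it and add it to $W$.
\item[(2)] If a component $\Gamma$ of the current graph has a vertex set $X$ with $n\le|X|\le|\Gamma|/2$ and $|N_\Gamma(X)|<\gamma|X|\log(|\Gamma|/|X|)$, delete $N_\Gamma(X)$ and add it to $Z$.
\end{enumerate}
Each operation deletes at least one vertex, so the process ends.

In operation (2), charge $\gamma\log(|\Gamma|/|X|)$ to every vertex of $X$. The total charge is then at least $|Z|$. Suppose that a vertex is charged for the pairs $(\Gamma_1,X_1),(\Gamma_2,X_2),\ldots$, in this order. Then $V(\Gamma_{j+1})\subseteq X_j$, so its charges telescope to at most $\gamma\log(N/n)=\varepsilon$. Thus $|Z|\le\varepsilon N$.

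Every component of the final graph has minimum degree at least $KD$ and satisfies \eqref{eq:exp}. By Lemma~\ref{oddcycle} it is bipartite. So the remaining vertices, if any, can be split into two independent sets $I^0$ and $I^1$. If $X\subseteq I^\sigma\cup W$, then every edge inside $X$ has an end in $W$. Assign the edge to the end that was deleted first. Each vertex of $X\cap W$ receives fewer than $KD$ edges, which proves \eqref{eq:structure}.
\end{proof}

\section{Random graphs and the upper bound}

In this section we apply the results of Section~2 to the color classes of the binomial random graph $\mathcal G(N,p)$. This graph has $N$ vertices, and its pairs are edges independently with probability $p$. The next lemma lists the properties that we need. Part (c) says that inside any one set of moderate size, the sparsity parameter can be improved by deleting a few edges. This gives the right dependence on $t_e$ when both parities occur.

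\begin{lemma}\label{host}
Let $s$, $M$ and $L$ be integers with $16\le M\le L$. Put $D=200\log L$ and $u=Ms$, and suppose that
\[
\max(200\log M,\;2D/M)\le d\le D\le s .
\]
Then there is a graph $G$ with $Ls$ vertices and at most $dL^2s$ edges such that
\begin{enumerate}
\item[(a)] $G$ is $(s,D)$-sparse;
\item[(b)] every set $U$ of $u$ vertices spans at least $dMu/40$ edges;
\item[(c)] for every set $U$ of $u$ vertices, $G[U]$ can be made $(s,d)$-sparse by deleting at most $Du$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G\in\mathcal G(Ls,p)$ with $p=d/(6s)$. By Markov's inequality, $e(G)>dL^2s$ has probability at most $1/12$.

Let $(w,\Delta)$ be either $(L,D)$ or $(M,d)$, and let $U$ be a set of $ws$ vertices. Call a set $E$ of pairs \emph{$\Delta$-dense in $U$} if there is $X\subseteq U$ with $|X|\le s$, $E\subseteq\binom X2$ and $|E|>\Delta|X|$. For $y>\Delta x$ we have $epx^2/y\le x/(2s)$, because $d\le\Delta$. Summing over all $E$ that are $\Delta$-dense in $U$, we obtain
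\begin{align}
\sum_E(2p)^{|E|}
&\le\sum_{x=1}^s\binom{ws}{x}\sum_{y>\Delta x}\Big(\frac{epx^2}{y}\Big)^y
\le\sum_{x=1}^s2\Big(\frac{ews}{x}\Big)^x\Big(\frac{x}{2s}\Big)^{\Delta x}\notag\\
&\le\sum_{x\ge1}2\big(ew2^{-\Delta}\big)^x\le\frac14, \label{eq:dense}
\end{align}
where the last step uses $\Delta\ge200\log w$. The case $(w,\Delta)=(L,D)$ shows that (a) fails with probability at most $1/4$.

Now fix a set $U$ of $u$ vertices. There are at most $(eL/M)^u\le L^u$ such sets. The mean of $e(U)$ is $\mu\ge pu^2/3=dMu/18\ge Du/9$. By the Chernoff bound, (b) fails for $U$ with probability at most $e^{-\mu/8}\le L^{-2u}$.

Suppose that (c) fails for $U$. Delete $d$-dense edge sets from $G[U]$, one at a time, until none is left. What remains is $(s,d)$-sparse. So we have found disjoint sets $E_1,\ldots,E_j\subseteq E(G)$, each $d$-dense in $U$, of total size greater than $Du$. By \eqref{eq:dense}, the expected number of such sequences is at most
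\[
2^{-Du}\sum_{j\ge1}\Big(\sum_E(2p)^{|E|}\Big)^j\le2^{-Du}\le L^{-2u}.
\]
The total probability of failure is at most $1/12+1/4+2L^{-u}<1$.
\end{proof}

The following theorem implies the upper bound in Theorem~\ref{main}, since its parameter $\lambda$ is at most $t+216$. In the proof, each vertex is associated with a subcube of $\{0,1\}^{t_o}$, as in the work of Jenssen and Skokan~\cite{JS} on $R_t(C_n)$.

\begin{theorem}\label{upper}
Let $t\ge2$, and define $t_e,t_o,n,r,\Phi$ from $n_1,\ldots,n_t$ as in Theorem~\ref{main}. Put $\lambda=216+t_o+\log r$, and suppose that $n_i\ge\log n+\lambda+44\,t_o\lambda\log\lambda$ for all $i$. Then there is a graph $G$ with $2^{216+t_o}rn$ vertices and at most $2^{430}\Phi n$ edges such that $G\longrightarrow(C_{n_1},\ldots,C_{n_t})$.
\end{theorem}

\begin{proof}
Set
\[
s=\beta n,\qquad M=2^8Kr,\qquad L=2^{t_o+4}M,\qquad u=Ms,\qquad N=Ls,
\]
\[
D=200\log L=200(\log M+t_o+4),\qquad d=200\Big(\log M+\frac{t_o+4}{r}\Big).
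\]
Then $N=2^\lambda n$ and $d\le D\le rd$. Also $D\le200\lambda\le s$, since $n\ge\lambda$. Let $G$ be the graph given by Lemma~\ref{host}. As $t\ge2$, we have $t_o+r\log r\ge r$, and so
\[
rd\le200(198r+t_o+r\log r)\le2^{16}(t_o+r\log r).
\]
Hence $e(G)\le dL^2s=2^{414}4^{t_o}r^2dn\le2^{430}\Phi n$.

Suppose that $E(G)$ is colored so that no color $i$ contains $C_{n_i}$. Call color $i$ even or odd according to the parity of $n_i$, and let the odd colors be $1,\ldots,t_o$. Write $e_o(U)$ for the number of edges inside $U$ that have an odd color.

We first deal with the even colors. Let $|U|=u$, and delete at most $Du$ edges to make $G[U]$ an $(s,d)$-sparse graph. By Corollary~\ref{even}, each even color has at most $Kdu$ of the remaining edges. Therefore
\[
e_o(U)\ge\frac{dMu}{40}-Du-t_eKdu\ge6Krdu-2Krdu\ge KDu .
\]
Averaging over the $u$-element subsets of a larger set gives
\begin{equation}\label{eq:oddedges}
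e_o(U)\ge KD\,\frac{|U|^2}{u}\qquad\text{whenever }|U|\ge u .
\end{equation}
If $t_o=0$, this is already a contradiction. So let $t_o\ge1$.

For each odd color $i$, apply Theorem~\ref{structure} with $\varepsilon=1/(2t_o)$ to the spanning subgraph of color $i$. This gives a partition $I_i^0\cup I_i^1\cup W_i\cup Z_i$ of $V(G)$. At least $N/2$ vertices lie in none of the sets $Z_i$. For $0\le j\le t_o$, let $V_j$ consist of those among them that lie in exactly $j$ of the sets $W_i$. For $\sigma\in\{0,1\}^{t_o}$ put
\[
U_{j,\sigma}=V_j\cap\bigcap_{i=1}^{t_o}\big(I_i^{\sigma_i}\cup W_i\big).
\]
By \eqref{eq:structure},
\[
e_o(U_{j,\sigma})\le KD\sum_{i=1}^{t_o}|U_{j,\sigma}\cap W_i|=jKD\,|U_{j,\sigma}| .
\]
Comparing this with \eqref{eq:oddedges}, we see that $|U_{j,\sigma}|\le(j+1)u$. Each vertex of $V_j$ belongs to $U_{j,\sigma}$ for exactly $2^j$ choices of $\sigma$. Hence $2^j|V_j|\le2^{t_o}(j+1)u$, and
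\[
\frac N2\le\sum_j|V_j|\le2^{t_o}u\sum_{j\ge0}\frac{j+1}{2^j}=2^{t_o+2}u=\frac N4 .
\]
This contradiction completes the proof.
\end{proof}

The number of vertices in Theorem~\ref{upper} also shows that $R_t(C_n)=O(2^tn)$ for odd $n\ge C't^2\log t$. For comparison, the exact value $2^{t-1}(n-1)+1$ was obtained in~\cite{JS} by the regularity method, for $n$ sufficiently large in terms of $t$.

\section{Vertex partitions and the lower bound}

In this section we color an arbitrary graph with few edges so that none of the cycles appears in its color. We start from the classical observation behind the lower bound on $R_t(C_n)$ in~\cite{BE}. Suppose that a vertex set is partitioned into at most $2^k$ classes. Label the classes by distinct vectors in $\{0,1\}^k$, and color each edge between two classes by the first coordinate in which their labels differ. Every color then forms a bipartite graph. Thus
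\begin{equation}\label{eq:cube}
\text{the edges between $2^k$ classes can be $k$-colored with no monochromatic odd cycle.}
\end{equation}
It remains to choose classes that are easy to color inside.

Call a set $S\subseteq V(G)$ \emph{$m$-scattered} if every component of $G[S]$ has at most $m$ vertices. We find large scattered sets by an exchange argument, with counting in the style of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. This is where the factor $t$ in the lower bound of Corollary~\ref{cor:odd} comes from.

\begin{lemma}\label{exchange}
Let $m\ge2$ be an integer, and let $G$ be a graph on $N\ge m$ vertices with maximum degree at most $d$. Let $a$ be a real number with $0<a\le\min(m/2,2d)$ and
\[
\Big(\frac{aN}{2dm}\Big)^a\le\frac N{4m}.
\]
Then $G$ has an $m$-scattered set of size greater than $aN/(4d)$.
\end{lemma}

\begin{proof}
Let $S$ be a largest $m$-scattered set, so that $|S|\ge m$. Suppose that $|S|\le aN/(4d)$. Then $|S|\le N/2$, and at most $d|S|/a\le N/4$ vertices have more than $a$ neighbors in $S$. So at least $N/4$ vertices outside $S$ have at most $a$ neighbors in $S$.

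Let $R$ be a uniformly random $(m-1)$-element subset of $S$. If a vertex has $b\le a$ neighbors in $S$, then they all lie in $R$ with probability
\[
\prod_{i=0}^{b-1}\frac{m-1-i}{|S|-i}\ge\Big(\frac m{2|S|}\Big)^b\ge\Big(\frac m{2|S|}\Big)^a\ge\Big(\frac{2dm}{aN}\Big)^a\ge\frac{4m}N .
\]
Hence, for some $R$, there is a set $Y$ of $m$ vertices outside $S$ with no neighbor in $S\setminus R$. But then $(S\setminus R)\cup Y$ is an $m$-scattered set larger than $S$.
\end{proof}

To remove the assumption on the maximum degree, we treat each range of degrees separately. A similar splitting is used for edge colorings in~\cite{BLS}.

\begin{theorem}\label{partition}
Let $\kappa\ge16$ and $m\ge\kappa$ be integers, and put $q=2^\kappa$. If $e(G)\le\kappa q^2m$, then $V(G)$ can be partitioned into at most $2^{10}q$ sets, each of which is $m$-scattered.
\end{theorem}

\begin{proof}
List the vertices in order of nonincreasing degree, so that the $i$th vertex has degree at most $2\kappa q^2m/i$. Let $V_0$ consist of the vertices in positions up to $qm$. For $j\ge1$, let $V_j$ consist of those in positions $2^{j-1}qm<i\le2^jqm$. Then $|V_j|\le2^{j-1}qm$, and the degrees in $V_j$ are at most $d_j=2^{2-j}\kappa q$.

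Split $V_0$ into $q$ sets of size at most $m$. The vertices in the sets $V_j$ with $2^j>4\kappa$ have degree less than $q$, so together they can be split into $q$ independent sets.

Now fix $j\ge1$ with $2^j\le4\kappa$, and put $a=\kappa/(4j)$. Then $a\le\min(m/2,2d_j)$. For every $U\subseteq V_j$ with $|U|\ge2^{-j}qm$ we have
\[
\Big(\frac{a|U|}{2d_jm}\Big)^a\le(4^j)^a=\sqrt q\le\frac q{16\kappa}\le\frac{|U|}{4m},
\]
where we used $\kappa\ge16$. By Lemma~\ref{exchange}, $U$ contains an $m$-scattered set of size at least $\theta|U|$, where
\[
\theta=\frac a{4d_j}=\frac{2^j}{64jq}.
\]
Remove such sets from $V_j$ until fewer than $2^{-j}qm$ vertices remain. Since $e^{-2j}2^{j-1}<2^{-j}$, the number of steps is at most the integer $2j/\theta=128j^22^{-j}q$. Split the remaining vertices into $2^{-j}q$ sets of size at most $m$. Altogether, the number of sets used is at most
\[
2q+\sum_{j\ge1}(128j^2+1)2^{-j}q=771q\le2^{10}q .\qedhere
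\]
\end{proof}

When there are many even cycles we also use a second partition. It is a weak form of the judicious partitions of Bollob\'as and Scott~\cite{BoSc}.

\begin{lemma}\label{judicious}
Let $q$ and $\rho$ be positive integers. If $e(G)\le q^2\rho$, then $V(G)$ can be partitioned into at most $2q$ sets, each spanning fewer than $\rho$ edges.
\end{lemma}

\begin{proof}
A random choice gives a partition into $q$ parts with at most $q\rho$ edges inside parts in total. From each part, repeatedly remove a maximal set spanning fewer than $\rho$ edges. By maximality, every removal except the last one from each part destroys at least $\rho$ edges inside that part. So there are at most $q+q$ removals.
\end{proof}

We combine this with the following theorem of Beke, Li and Sahasrabudhe.

\begin{theorem}[\cite{BLS}]\label{paths}
There is an absolute constant $c_0>0$ such that $\hat R_k(P_m)\ge c_0(k^2\log k)\,m$ for all $k\ge2$ and $m\ge200\log k$.
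\end{theorem}

The last theorem implies the lower bound in Theorem~\ref{main}, since $t_o+\log r\le t$.

\begin{theorem}\label{lower}
Let $t\ge2$, and define $t_e,t_o,r,\Phi,m$ from $n_1,\ldots,n_t\ge3$ as in Theorem~\ref{main}. If $m\ge200(t_o+\log r)$, then
\[
\hat R(C_{n_1},\ldots,C_{n_t})\ge c\,\Phi\,m,
\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Write $\hat R$ for the left-hand side. We prove one estimate for each of the two terms of $\Phi=t_o4^{t_o}r+4^{t_o}r^2\log r$.

Suppose first that $t_o\ge27$. Let $m'=m-1$ if $t_e=0$, and $m'=t_e(m/2-1)$ otherwise. In both cases $m'\ge rm/8\ge t_o$. Let $G$ have at most $(t_o-11)4^{t_o-11}m'$ edges. By Theorem~\ref{partition} with $\kappa=t_o-11$, its vertices can be partitioned into at most $2^{t_o-1}$ classes, each $m'$-scattered. Set aside the color of a longest odd cycle, and color the edges between classes with the other odd colors as in \eqref{eq:cube}.

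The uncolored edges form components with at most $m'$ vertices. If $t_e=0$, give them the color that was set aside, whose cycle has $m>m'$ vertices. If $t_e\ge1$, split each component into $t_e$ parts of size at most $m/2-1$. Give an edge the $i$th even color if the first part that it meets is the $i$th. Within a component, each even color has a vertex cover of size less than $m/2$, so its cycles have length less than $m$. In both cases no color $i$ contains $C_{n_i}$. Hence
\begin{equation}\label{eq:low1}
\hat R\ge(t_o-11)\,4^{t_o-11}\,rm/8\qquad\text{if }t_o\ge27 .
\end{equation}

Next suppose that $t_e\ge2$, and let $\rho=\hat R_{t_e}(P_m)$. Each of the even cycles contains $P_m$, so $\hat R\ge\rho$ if $t_o=0$. If $t_o\ge1$ and $e(G)\le4^{t_o-1}\rho$, then Lemma~\ref{judicious} partitions $V(G)$ into at most $2^{t_o}$ classes, each spanning fewer than $\rho$ edges. Color the edges inside each class with the even colors so that there is no monochromatic $P_m$. Color the other edges with the odd colors as in \eqref{eq:cube}. Again no color $i$ contains $C_{n_i}$. By Theorem~\ref{paths},
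\begin{equation}\label{eq:low2}
\hat R\ge4^{t_o-1}\rho\ge c_0\,4^{t_o-1}(t_e^2\log t_e)\,m\qquad\text{if }t_e\ge2 .
\end{equation}

If $t_o\ge27$ and $t_e\ge2$, the theorem follows by averaging \eqref{eq:low1} and \eqref{eq:low2}. If $t_o\ge27$ and $t_e\le1$, then $r\log r\le t_o$ and \eqref{eq:low1} suffices. If $t_o\le26$ and $t_e\ge2$, then $t_o\le26\,r\log r$ and \eqref{eq:low2} suffices. In the remaining case $\Phi$ is bounded by an absolute constant, and the trivial bound $\hat R\ge m$ is enough.
\end{proof}

\end{document}
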